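# Elliptic Curves as Limits of Sinks in $\mathbb P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rational maps of the real or complex projective plane which carry a smooth cubic curve onto itself. For the Desboves maps of degree four, experiments of Bonifant, Dabija and Milnor suggested that the Fermat cubic often attracts almost every orbit. We prove that this can happen at most for a nowhere dense set of parameters. In both the real and the complex family, a dense open set of maps has an attracting periodic orbit, and a residual set has infinitely many, accumulating on the whole curve. This follows from a theorem valid for every smooth complex cubic and every degree $d\ge3$, under the assumption that one periodic point on the curve repels more strongly across the curve than along it. We also show that a smooth real cubic can be a trapped attractor.

## 1. Introduction

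Bonifant, Dabija and Milnor [BDM] explored the **Desboves maps**

$$f_{a,b,c}(x:y:z)=\big(x(y^3-z^3+a\Phi):y(z^3-x^3+b\Phi):z(x^3-y^3+c\Phi)\big),\qquad \Phi=x^3+y^3+z^3,$$

which were introduced in [BD]. Each is holomorphic near the Fermat curve $\Phi=0$ and maps it onto itself. We use the following terms over a field $\mathbb K$, which may be $\mathbb R$ or $\mathbb C$.

- A **sink** is a periodic orbit in $\mathbb P^2(\mathbb K)$ whose multipliers both have modulus less than one.
- An invariant curve is a **global attractor** if almost every orbit in $\mathbb P^2(\mathbb K)$ converges to it.
- It is a **trapped attractor** if it contains a dense orbit and is the intersection of the forward images of a compact neighborhood which maps into itself.

For many parameters, every orbit sampled in [BDM] converged to the Fermat curve. The authors asked whether the curve can be a global attractor. They also raised the possibility that sinks too small to be observed exist for a dense open set of parameters [BDM, Example 5.1 and §9]. We prove that this second possibility is what occurs.

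> **THEOREM 1.1. Sinks in the Desboves Family.** Let $\mathbb K=\mathbb R$ or $\mathbb C$. The parameters $(a,b,c)$ for which $f_{a,b,c}$ has a sink in $\mathbb P^2(\mathbb K)$ form a dense open subset of $\mathbb K^3$. Hence the Fermat curve is a global attractor at most for a nowhere dense set of parameters. For a residual set of parameters there are infinitely many sinks, and they accumulate at every point of the Fermat curve in $\mathbb P^2(\mathbb K)$.

Thus each of the apparent global attractors in [BDM, §5] is a limit of maps with infinitely many sinks.

Here is the general setting. Let $\mathcal C=\{\Phi=0\}$ be any smooth complex cubic. Let $F_0$ be a triple of forms of degree $d\ge3$, with no common zero on $\mathcal C$, which induces a self-map $g$ of $\mathcal C$. In a flat coordinate $g$ has the form $t\mapsto\varrho t+\text{const}$, where $|\varrho|^2=d$ [BDM, §2]. Let $V$ be a vector space of triples of forms of degree $d-3$. For $\lambda\in V$, the map $f=f_\lambda$ defined by

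$$F_\lambda=F_0+\Phi\,\lambda$$

is holomorphic near $\mathcal C$ and restricts to $g$. We call $V$ **rich** if:

- **(H1)** the forms $\nu_\lambda=\nabla\Phi(F_0)\cdot\lambda$, for $\lambda\in V$, have no common zero on $\mathcal C$;
- **(H2)** $V$ contains an element $P\mathbf z$, where $\mathbf z\in\mathbb C^3$ is a nonzero vector and $P$ is a form not divisible by $\Phi$.

The space of all triples, which gives all extensions of $g$, is rich.

In the **complex case** put $\Lambda=V$ and $E=\mathcal C$. In the **real case** we assume that $\Phi$, $F_0$ and a basis of $V$ are real, that $d$ is even, and that the real curve is connected. Then $\Lambda$ is the set of real points of $V$, and $E$ is the real curve.

A point $p\in E$ of period $k$ has a tangential multiplier $\alpha_p=\varrho^k$ and a transverse multiplier $\gamma_p=\gamma_p(\lambda)$. We call $p$ **steep** if $|\gamma_p|>|\alpha_p|$. Let $\mathcal N\subset\Lambda$ be the open set of parameters with a steep periodic point in $E$.

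> **THEOREM 1.2. One Steep Point Suffices.** Suppose that $V$ is rich. Let $W$ and $O$ be open subsets of $\mathbb P^2(\mathbb C)$ such that $W$ contains $E$ and $O$ meets $E$. The parameters $\lambda\in\mathcal N$ for which $f_\lambda$ has a sink in $\mathbb P^2(\mathbb K)$, contained in $W$ and meeting $O$, form a dense open subset of $\mathcal N$. For a residual set of $\lambda\in\mathcal N$ there are infinitely many sinks, and they accumulate at every point of $E$.

Steepness cannot simply be omitted, at least in the real case. This follows from the next result, which answers another question of [BDM, §9].

> **THEOREM 1.3. A Smooth Trapped Attractor.** For every large $k$ there is an everywhere defined real map of degree $4^k$ for which the real Fermat curve is a trapped attractor. This property persists under small real perturbations $F+\Phi\lambda$.

**Remark 1.4. Earlier Work.** Taflin [T] proved that a negative transverse Lyapunov exponent gives the curve a basin of positive measure. Bianchi and Taflin [BT] showed that every nonzero parameter in the subfamily $f_{-1,b,1}$ is a bifurcation parameter. We borrow their device of moving a critical point onto a preimage of a repelling point. Those particular maps have only one sink.

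Infinitely many coexisting sinks were discovered by Newhouse [N], and were constructed in $\mathbb P^2(\mathbb C)$ by Gavosto [G] and Buzzard [Bu]. Those examples lie near specially chosen maps, whereas Theorem 1.1 concerns the entire parameter space of an explicit family. The principle that a failure of domination produces sinks comes from the $C^1$ theory [M, BDP], but its local perturbations are not available here. Our proof uses rescaling near a cycle of orbits, as in [GS], and a ratio of logarithms of multipliers, as in [P]. Berger [Be] has also used cycles joining a saddle and a source to create sinks of smooth maps.

**Remark 1.5. What Is Not Proved.** We do not decide whether some individual map has a complex cubic as global attractor. Our results are topological, and do not estimate the measure of the set of parameters with sinks.

**Plan of the Paper.** Section 2 shows how to move the critical points on the curve. Section 3 studies the strong unstable direction of a steep point. Section 4 constructs a saddle which flattens a piece of the critical curve against $\mathcal C$. In Section 5 this piece is tilted slightly by passing a critical point, and the tilt is amplified near the steep point. The piece then comes back close to any prescribed line which is neither horizontal nor vertical. We make it return to its starting point in the direction killed by the derivative, which creates a superattracting cycle. Section 6 deduces Theorem 1.1, Section 7 proves Theorem 1.3, and Section 8 lists open problems.

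## 2. Critical Points on the Invariant Curve.

Throughout Sections 2–5, $V$ is rich. All constructions are holomorphic in $\lambda\in V$. In the real case they commute with complex conjugation, since every object is either chosen real or uniquely determined. In both cases $g$ is a linear expanding map of the torus or circle $E$, so the iterated preimages of any point are dense in $E$.

Write $\Phi\circ F_\lambda=\Phi\,\Gamma_\lambda$. On $\mathcal C$ we have $\Gamma_\lambda=\Gamma_0+\nu_\lambda$, a section of a line bundle of degree $9(d-1)$. In fixed local frames, the transverse derivative of $f_\lambda$ at $x\in\mathcal C$ is $\Gamma_\lambda(x)$ times a nonzero factor independent of $\lambda$. Thus the critical points on $\mathcal C$ are the zeros of $\Gamma_\lambda|_{\mathcal C}$, which we simply call **zeros**. For a point $p$ of period $k$,

$$\gamma_p(\lambda)=\text{const}\cdot\prod_{j=0}^{k-1}\Gamma_\lambda(g^jp).\tag{2.1}$$

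By (H1), each factor is a non-constant affine function of $\lambda$. Also by (H1), a simple zero $q\in E$ continues to a local submersion $\lambda\mapsto q(\lambda)$ from $\Lambda$ to $E$.

In the real case there is always a zero in $E$. Indeed, $\Gamma_\lambda$ has odd degree, and $E$ lifts to a path on the unit sphere joining two antipodal points.

> **LEMMA 2.1. The Jacobian.** There is a constant $C_0\ne0$ such that
> $$J_\lambda:=\det DF_\lambda=C_0\Gamma_\lambda+\Phi K_\lambda ,$$
> where $K_\lambda$ is a form of degree $3d-6$ depending polynomially on $\lambda$. For some $\lambda$, the form $K_\lambda$ does not vanish identically on $\mathcal C$.

**Proof.** On the punctured cone $\{\Phi=0\}\smallsetminus\{0\}$, all the $F_\lambda$ restrict to the same local biholomorphism. Define a nowhere zero 2-form $\Omega$ on this cone by $d\Phi\wedge\Omega=dx\wedge dy\wedge dz$. Since $F_\lambda^*d\Phi=\Gamma_\lambda\,d\Phi$ along the cone, we have $J_\lambda=\Gamma_\lambda\cdot F_0^*\Omega/\Omega$ there. The ratio $F_0^*\Omega/\Omega$ is holomorphic, nonzero and homogeneous of degree zero, so it is a constant $C_0$. This gives the formula.

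Now take $\lambda=\xi P\mathbf z$ as in (H2). Then $DF_\lambda-DF_0$ has rank at most one, so $J_\lambda$ is affine in $\xi$. The coefficient of $\xi^2$ in $\Gamma_\lambda$ is $\Phi P^2\,\nabla\Phi(\mathbf z)\cdot F_0$. Hence its coefficient in $K_\lambda$ is $-C_0P^2\,\nabla\Phi(\mathbf z)\cdot F_0$. This is not identically zero on $\mathcal C$, because $\nabla\Phi(\mathbf z)\neq0$ and $g(\mathcal C)$ lies in no line. ∎

Call $\lambda\in V$ **generic** if:

- **(G1)** every zero $q$ is simple and satisfies $K_\lambda(q)\ne0$;
- **(G2)** no zero is preperiodic, and no zero is mapped to a zero by $g^j$ with $j\geq1$.

Condition (G1) is open. By Lemma 2.1, it implies that the curves $J_\lambda=0$ and $\Gamma_\lambda=0$ are smooth and transverse to each other at every zero.

> **LEMMA 2.2. Generic Parameters.** The non-generic parameters lie in a countable union of proper algebraic subsets of $V$. Hence generic parameters are dense in $\Lambda$.

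**Proof.** By (H1), the set $Z=\{(\lambda,x)\in V\times\mathcal C:\Gamma_\lambda(x)=0\}$ is an affine bundle over $\mathcal C$. It is therefore smooth and irreducible, with the same dimension as $V$, and it projects onto $V$. Any proper algebraic subset of $Z$ projects to a proper algebraic subset of $V$.

Multiple zeros are the critical points of this projection, so they form a proper subset of $Z$ by Sard's theorem.

Suppose that $K_\lambda(x)$ vanished on all of $Z$. Then, for $\lambda$ with simple zeros, a section of degree $9d-18$ would have $9d-9$ zeros. Hence $K_\lambda|_{\mathcal C}$ would vanish for all $\lambda$, contrary to Lemma 2.1.

Each of the countably many preperiodic points is a zero only for $\lambda$ in a hyperplane. Finally, suppose that $\Gamma_\lambda(g^jx)$ vanished on all of $Z$. Then the finite set of zeros would be invariant under $g^j$ for almost every $\lambda$. It would consist of preperiodic points, which we have just excluded. ∎

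> **LEMMA 2.3. Steering a Critical Orbit.** Let $\mathcal U\subset\Lambda$ be nonempty and open. Let $s,p\in E$ be periodic points whose cycles contain no zero for any $\lambda\in\mathcal U$. Then there are $\lambda\in\mathcal U$ satisfying (G1) and a $g$-orbit $(q_j)_{j\in\mathbb Z}$ in $E$ such that:
> 1. the orbit converges to the cycle of $s$ as $j\to-\infty$, and $q_j=p$ for some $j>0$;
> 2. the orbit meets $O$;
> 3. $q_j$ is a zero if and only if $j=0$.

**Proof.** Start with a generic parameter in $\mathcal U$. For each zero $q\in E$, choose a backward orbit in $E$ which passes through $O$ and converges to the cycle of $s$. By (G2), the iterated preimages of $q$ are not zeros. This backward orbit accumulates only on the cycle of $s$, so it stays a positive distance from the zeros. Such backward orbits therefore persist for all nearby parameters.

Since the zeros in $E$ move by submersions, we can choose a nearby parameter for which one of them is an iterated preimage of $p$. Let $q_0$ be the last zero on its forward orbit, and attach the backward orbit chosen for $q_0$. ∎

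## 3. The Strong Unstable Direction.

Fix a steep point $p\in E$ of period $k$, and write $\alpha=\alpha_p$ and $\gamma=\gamma_p$.

> **LEMMA 3.1. Linear Coordinates.** There are coordinates $(T,U)$ on a bidisk $\Delta_p$ centered at $p$, depending holomorphically on $\lambda$ locally, in which $\mathcal C=\{U=0\}$, the restriction $T|_{\mathcal C}$ is the flat coordinate, and $f^k(T,U)=(\alpha T,\gamma U)$.

**Proof.** Choose coordinates $(t,u)$ with $\mathcal C=\{u=0\}$, with $t|_{\mathcal C}$ flat, and with $Df^k(p)$ diagonal. Let $h$ be the local inverse of $f^k$. Then $\|h^n\|=O(\beta^n)$, where $\beta$ is slightly larger than $1/|\alpha|$ and $|\alpha|\beta^2<1$. We have

$$t\circ h=t/\alpha+O(|t|^2+|u|^2),\qquad u\circ h=(u/\gamma)\big(1+O(|t|+|u|)\big).$$

Hence $T=\lim\alpha^n\,t\circ h^n$ and $U=\lim\gamma^n\,u\circ h^n$ exist and have the required properties. ∎

We take $\Delta_p$ so small that it and its first $k$ images lie in $W$. The direction $\partial_U$ will be called **vertical**.

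Call a zero $q\in E$ **oblique** if there are $y\in E$ in the interior of $\Delta_p$ and $j\ge0$ such that $g^j(y)=q$, the derivative $Df^j(y)$ is invertible, and the line

$$Df^j(y)^{-1}\ker Df(q)$$

is not vertical. This line is never tangent to $\mathcal C$. For a simple zero, obliqueness is an open condition on $\lambda$.

> **LEMMA 3.2. Oblique Kernels.** For a dense open subset of those $\lambda\in\Lambda$ for which $p$ is steep, (G1) holds and all zeros in $E$ are oblique.

**Proof.** Let $\psi:\mathbb C\to\mathcal C$ be the covering given by the flat coordinate, so that $\psi(0)=p$, $\psi(\mathbb K)=E$ and $g^k\psi(T)=\psi(\alpha T)$.

*Continuing the vertical direction in the parameter.* Use a chart $(t,u)$ at $p$ which is independent of $\lambda$, with $\mathcal C=\{u=0\}$ and $t|_{\mathcal C}=T$. Along $\mathcal C$,

$$Df^k=\begin{pmatrix}\alpha&\beta(T)\\0&h(T)\end{pmatrix},\qquad h(0)=\gamma .$$

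The line field spanned by $(\rho(T),1)$ is invariant if and only if

$$h(T)\rho(\alpha T)=\alpha\rho(T)+\beta(T).\tag{3.1}$$

Let $V^*\subset V$ be the set where $\gamma\notin\{0,\alpha,1,\alpha^{-1},\alpha^{-2},\dots\}$. For $\lambda\in V^*$, comparison of coefficients gives a unique formal solution of (3.1). It converges and depends holomorphically on $\lambda$. To see this, subtract a Taylor polynomial of high degree $n$. The operator $\rho\mapsto\alpha\rho(T/\alpha)/h(T/\alpha)$ is a contraction on functions which are $O(T^{n+1})$ on a small disk, so the remainder is given by a convergent series. When $p$ is steep, uniqueness shows that this line field is the vertical one.

For $T\in\mathbb C$ and $n$ large, put

$$v_\lambda(T)=Df^{kn}\big(\psi(\alpha^{-n}T)\big)\,\big(\rho(\alpha^{-n}T),1\big).$$

Changing $n$ multiplies this vector by a nonzero factor. After dividing out its isolated zeros, we obtain a holomorphic line field $L_\lambda(T)$ along $\psi$, with $Df^kL_\lambda(T)\subset L_\lambda(\alpha T)$.

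The manifold

$$\widetilde Z=\{(\lambda,T)\in V^*\times\mathbb C:\Gamma_\lambda(\psi(T))=0\}$$

is connected. Indeed, it is obtained from an affine bundle over $\mathbb C$, on which $\gamma$ is non-constant, by removing the hypersurface $\gamma=0$ and then a further closed analytic hypersurface. The equation $Df(\psi(T))\,v_\lambda(T)=0$ defines an analytic subset $\Sigma\subset\widetilde Z$.

*The subset $\Sigma$ is proper.* Suppose that $\Sigma=\widetilde Z$. Fix a generic $\lambda\in V^*$ and a zero $q\in\mathcal C$. By (G2), $f$ is a local biholomorphism at every iterated preimage of $q$ in $\mathcal C$. Hence, whenever $\psi(\alpha^nT)=q$, the line $L_\lambda(T)$ is the pullback of $\ker Df(q)$ by $Df^{kn}$, and depends only on $\psi(T)$. Such points $T$ are dense. Therefore $L_\lambda$ descends to a line subbundle $L$ of the tangent bundle of $\mathbb P^2$ along $\mathcal C$, invariant under $Df^k$.

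Let $D$ be the finite set where $L$ is tangent to $\mathcal C$. If $D$ were empty, $L$ would be isomorphic to the normal bundle $\mathcal O_{\mathcal C}(3)$. This is impossible, as a special case of [V]. Explicitly, the Euler sequence identifies $H^0(\mathcal C,T\mathbb P^2(-3))$ with the kernel of

$$H^1(\mathcal O_{\mathcal C}(-3))\to H^1(\mathcal O_{\mathcal C}(-2))^3 .$$

This kernel is zero, since the Serre dual map $H^0(\mathcal O_{\mathcal C}(2))^3\to H^0(\mathcal O_{\mathcal C}(3))$ is onto.

Thus $D\ne\emptyset$. Invariance gives $g^k(D)\subset D$, so the points of $D$ are preperiodic. Since $D$ is finite, there is an $x\notin D$ with $g^k(x)\in D$. The derivative $Df^k(x)$ maps the transverse line $L(x)$ into the tangent line of $\mathcal C$. Therefore some $g^j(x)$ is a zero. This zero is preperiodic, contradicting (G2).

*Conclusion.* Near a generic parameter where $p$ is steep, lift the finitely many zeros in $E$ to functions $T_i(\lambda)$, with values in $\mathbb K$ for $\lambda\in\Lambda$. Each map $\lambda\mapsto(\lambda,T_i(\lambda))$ is a local chart of $\widetilde Z$. Since $\Sigma$ is a proper analytic subset, there are generic $\lambda\in\Lambda$ arbitrarily nearby for which all these points avoid $\Sigma$. The points $y=\psi(\alpha^{-n}T_i)$, for large $n$, then show that all zeros in $E$ are oblique. ∎

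## 4. A Saddle Which Flattens the Critical Curve.

> **PROPOSITION 4.1. A Critical Point on a Stable Manifold.** Let $\mathcal U\subset\Lambda$ be a nonempty open set on which $p$ is steep. There are $\lambda_1\in\mathcal U$, a point $s\in E$ of period $l>9(d-1)$, a number $0<\theta<1$, and coordinates $(t,u)$ on a closed bidisk $\Delta=\{|t|\le\delta,\ |u|\le\delta'\}$ centered at $s$, such that the following hold for all $\lambda$ near $\lambda_1$.
>
> **(a)** The curve $\mathcal C$ is $\{u=0\}$, and $t|_{\mathcal C}$ is flat. On $\Delta$ the map $G=f^l$ has the form
> $$G(t,u)=\big(tA(t,u),\,uB(t,u)\big),\qquad |A|\ge1/\theta,\quad 0<|B|\le\theta .$$
> In the real case, $\gamma_s=B(0,0)$ is negative for real $\lambda$.
>
> **(b)** The critical set of $G$ in $\Delta$ is a graph $R=\{u=r(t)\}$, where $r$ has no zeros. At $x_*=(0,r(0))$, the kernel of $DG$ is a line transverse to $R$.
>
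> **(c)** Some iterate $f^{j_1}$ maps a neighborhood of an interior point $y_*=(T_*,U_*)$ of $\Delta_p$ biholomorphically onto a neighborhood of $x_*$. The pullback of $\ker DG(x_*)$ has slope $S_*=dU/dT$ different from $0$ and $\infty$.
>
> **(d)** The orbit from $y_*$ to $x_*$ lies in $W$, as do $\Delta$ and its first $l$ images.

**Proof.** Shrink $\mathcal U$ so that the conclusion of Lemma 3.2 holds throughout it.

*A periodic zero.* Apply Lemma 2.3 with $s=p$. We obtain an orbit homoclinic to the cycle of $p$, whose closure contains exactly one zero $q_0$, an isolated point of that closure. Follow this orbit from $q_0$ to $p$, jump to a nearby point $q_{-n}$ with $n$ large, and continue to $q_0$. Since $g$ is expanding, this closed pseudo-orbit is shadowed by a periodic orbit in $E$. That orbit has large period $l$, has one point $s$ arbitrarily close to $q_0$, and otherwise stays away from the zeros.

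The zero $q_0(\lambda)$ moves by a submersion. Hence there is a nearby $\lambda_0\in\mathcal U$ for which $s$ is a zero, and is the only zero on its cycle. By (2.1), $\gamma_s(\lambda_0)=0$ and $d\gamma_s(\lambda_0)\ne0$.

*Local form.* For $\lambda$ near $\lambda_0$, the point $s$ has a local stable manifold, transverse to $\mathcal C$ and holomorphic in $\lambda$. Choose coordinates in which it is $\{t=0\}$. Then $G=(tA,uB)$ with $A(0,0)=\alpha_s$ and $B(0,0)=\gamma_s$.

At $\lambda_0$, the function $B$ and the Jacobian of $G$ agree near $s$, up to nonvanishing factors, with $\Gamma_{\lambda_0}$ and $J_{\lambda_0}$. Their gradients at $s$ are $(B_t,B_u)$ and $\alpha_s(B_t,2B_u)$. These are independent by (G1). Thus $b_0=B_u(0,0;\lambda_0)$ is nonzero.

*Perturbation.* Choose $\lambda_1\in\mathcal U$ very close to $\lambda_0$, with $\gamma_s\neq0$. In the real case choose it with $\gamma_s<0$. On the line $t=0$, as $u\to0$ and $\lambda_1\to\lambda_0$,

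$$B=\gamma_s+(b_0+o(1))u,\qquad \det DG=A\cdot(B+uB_u)=A\cdot\big(\gamma_s+(2b_0+o(1))u\big).$$

The Jacobian therefore has a unique small zero on this line. It is simple, and lies at $u_*=-(1+o(1))\gamma_s/2b_0\ne0$.

Put $\delta'=\tfrac32|u_*|$. For $t=0$ and $|u|\le\delta'$ we have $|B-\gamma_s|\le(\tfrac34+o(1))|\gamma_s|$, so $B$ is small and nonzero. Taking $\delta$ sufficiently small gives (a) and the description of $R$. At $x_*=(0,u_*)$ the kernel of $DG$ is spanned by $\partial_u$, which proves (b).

As $\lambda_1\to\lambda_0$, the point $x_*$ tends to $s$, and the kernel there tends to $\ker Df_{\lambda_0}(s)$. Since $s$ is an oblique zero at $\lambda_0$, this gives (c). The same limit gives (d). All these properties persist near $\lambda_1$. ∎

> **LEMMA 4.2. Images of the Critical Curve.** For every $m$, the image $G^m(R)$ contains a graph $u=\varphi_m(t)$ over $|t|\le\delta$. The point over $t$ is the image of $(w,r(w))$ along an orbit in $\Delta$, where $w=w_m(t)$ is holomorphic in $(t,\lambda)$ and $|w_m|\le\theta^m\delta$. The functions $\varphi_m/\gamma_s^m$ are bounded away from $0$ and $\infty$, uniformly in $m$, $t$ and $\lambda$ near $\lambda_1$. In the real case they have the sign of $r(0)$ at real points.

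**Proof.** Let $u=\varphi(t)$ be a holomorphic graph in $\Delta$. The function $tA(t,\varphi(t))$ has exactly one zero, and has modulus at least $\delta/\theta$ on $|t|=\delta$. By the argument principle it takes each value of modulus less than $\delta/\theta$ exactly once. So the image contains another graph in $\Delta$, and we can continue by induction.

The resulting orbit segments $(t_j,u_j)$, $0\le j\le m$, satisfy $|t_j|\le\theta^{m-j}\delta$ and $|u_j|\le\theta^j\delta'$. Moreover,

$$\frac{\varphi_m(t_m)}{\gamma_s^m}=r(t_0)\prod_{j<m}\frac{B(t_j,u_j)}{\gamma_s}.$$

Since $B$ has no zeros in $\Delta$, we have $\log(B/\gamma_s)=O(|t|+|u|)$. Hence the logarithm of the product is bounded. In the real case every factor $B/\gamma_s$ is positive. ∎

## 5. Creating a Sink.

**Proof of Theorem 1.2.** Sinks persist under perturbation, so the set of parameters in question is open. For density, take any nonempty open $\mathcal U\subset\mathcal N$. After shrinking it, we may assume that one point $p$ is steep throughout $\mathcal U$. Apply Proposition 4.1.

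**Step 1. Choosing two parameters.** Apply Lemma 2.3 to $s$ and $p$ in a small neighborhood of $\lambda_1$. We obtain a parameter $\lambda_*$ and an orbit from the cycle of $s$ to $p$, through a single simple zero $q$. Choose a point $(\bar t,0)$ of this orbit in the interior of $\Delta$, earlier than $q$ and earlier than a visit to $O$. Let $j_2$ be such that $g^{j_2}$ maps it to $p$, passing through $q$ and $O$ on the way.

A nonzero section of positive degree has a zero, so (H1) shows that the $\nu_\lambda$ span a space of dimension at least two on $\mathcal C$. We can therefore choose $\lambda',\lambda''\in\Lambda$ with

$$\nu_{\lambda'}(q)=0,\qquad \nu_{\lambda'}\not\equiv0\ \text{ on }\mathcal C,\qquad \nu_{\lambda''}(q)\ne0 .$$

From now on we take $\lambda=\lambda_*+\mu\lambda'+\xi\lambda''$. Along the line $\xi=0$, the point $q$ remains a zero. On this line $\gamma_s$ and $\gamma$ are polynomials in $\mu$. The polynomial $\gamma_s$ is non-constant by (2.1), because $\nu_{\lambda'}$ has at most $9(d-1)<l$ zeros. Put

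$$\kappa=-\frac{\log|\gamma_s|}{\log|\gamma/\alpha|}>0,\qquad \eta=\frac{\partial_\mu\gamma_s}{\gamma_s}+\kappa\,\frac{\partial_\mu\gamma}{\gamma}.$$

We claim that $\eta$ does not vanish for all small $\mu\in\mathbb K$. If it did, differentiating the identity $\log|\gamma_s|+\kappa\log|\gamma/\alpha|=0$ would show that $\kappa$ is constant. Then $\eta$ would be a rational function of $\mu$ which vanishes identically. But this function is asymptotic to $(\deg\gamma_s+\kappa\deg\gamma)/\mu$ at infinity, which is a contradiction.

After moving $\lambda_*$ slightly along this line, we may therefore assume that $\eta\ne0$ at $\lambda_*$. From now on $\kappa$ and $\eta$ denote the values at $\lambda_*$.

**Step 2. Passing the zero.** Near $(\bar t,0)$, write $f^{j_2}$ in the coordinates of $\Delta$ and $\Delta_p$ as

$$(T,U)=\big(X(t,u),\,uY(t,u)\big),\qquad X(t,0)=\varrho^{j_2}(t-\bar t).$$

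Set $Q(T;\lambda)=Y(\bar t+\varrho^{-j_2}T,0)$. This is the transverse derivative along the chosen orbit segment. Exactly one of its factors vanishes at $q$, so

$$Q(0;\lambda)=0\ \text{ for }\xi=0,\qquad \partial_\xi Q(0;\lambda_*)\ne0,\qquad Q':=\partial_TQ(0;\lambda_*)\ne0 .$$

By Lemma 4.2, $\varphi_m=O(\theta^m)$. So for large $m$ the equation $X(t,\varphi_m(t))=T$ has a unique solution $t=\tau_m(T)$ near $\bar t$, for $(T,\lambda)$ in a fixed complex neighborhood of $(0,\lambda_*)$. The image of the graph of $\varphi_m$ contains the graph

$$U=\gamma_s^m\,\Pi_m(T)\,Q_m(T),$$

where

$$\Pi_m=\frac{\varphi_m(\tau_m)}{\gamma_s^m},\qquad Q_m=Y\big(\tau_m,\varphi_m(\tau_m)\big)=Q+O(\theta^m).$$

**Step 3. Rescaling at the steep point.** Let $n=2\lfloor\kappa m/2\rfloor$. By the definition of $\kappa$, the numbers

$$\omega_m=\gamma_s(\lambda_*)^m\big(\gamma(\lambda_*)/\alpha\big)^n$$

are bounded away from $0$ and $\infty$. Restrict $m$ to one parity, to be chosen below. Using Montel's theorem, pass to a subsequence along which $\omega_m\to\omega\neq0$ and $\Pi_m$ converges locally uniformly to a function $\Pi$ without zeros. Put $M=\omega\,\Pi(0;\lambda_*)$.

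Introduce new parameters $(\zeta,\sigma)$ by the equations

$$\mu=\zeta/m,\qquad Q_m(0;\lambda)=\alpha^{-n}\sigma .$$

For $(\zeta,\sigma)$ in any bounded subset of $\mathbb C^2$ and $m$ large, these determine a unique small $\xi$. It is holomorphic in $(\zeta,\sigma)$, and satisfies $\xi=O(\theta^m+|\alpha|^{-n})$. In particular $\lambda\to\lambda_*$ and $m\xi\to0$. Since $n/m\to\kappa$, it follows that

$$\gamma_s(\lambda)^m\big(\gamma(\lambda)/\alpha\big)^n\longrightarrow\omega e^{\eta\zeta}.$$

Taylor's formula and Cauchy's estimates give

$$\alpha^nQ_m(\alpha^{-n}T)=\sigma+T\,\partial_TQ_m(0)+O(|\alpha|^{-n})\longrightarrow\sigma+Q'T .$$

Applying the linear map $(\alpha T,\gamma U)$ a total of $n$ times carries the graph of Step 2 to the graph of

$$\mathcal G_m(T)=\gamma_s^m(\gamma/\alpha)^n\cdot\Pi_m(\alpha^{-n}T)\cdot\alpha^nQ_m(\alpha^{-n}T).$$

Therefore, locally uniformly in $(T,\zeta,\sigma)\in\mathbb C^3$,

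$$\mathcal G_m(T)\longrightarrow Me^{\eta\zeta}(\sigma+Q'T).\tag{5.1}$$

Whenever a point of this graph lies in $\Delta_p$, so do its $n$ preimages under the linear map. The computation then describes an actual orbit of $f$.

In the real case, $n$ is even and $\gamma_s<0$, so $M$ has the sign of $(-1)^mr(0)$. We choose the parity of $m$ so that $MQ'$ has the sign of $S_*$.

**Step 4. Closing the orbit.** For small $w$, let $(\widehat T(w),\widehat U(w))$ be the preimage near $y_*$ of the critical point $(w,r(w))$ under $f^{j_1}$. Let $\widehat S(w)$ be the slope of the pullback of $\ker DG(w,r(w))$. These functions are holomorphic in $(w,\lambda)$.

The point $(T,\mathcal G_m(T))$ is an iterate of the critical point with

$$w=w_m\big(\tau_m(\alpha^{-n}T)\big),$$

and this $w$ tends uniformly to zero. With this value of $w$, consider the following three holomorphic equations in $(T,\zeta,\sigma)$:

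$$T=\widehat T(w),\qquad \mathcal G_m(T)=\widehat U(w),\qquad \partial_T\mathcal G_m(T)=\widehat S(w).\tag{5.2}$$

By (5.1) they converge to the system

$$T=T_*,\qquad Me^{\eta\zeta}(\sigma+Q'T)=U_*,\qquad MQ'e^{\eta\zeta}=S_*,$$

where $T_*,U_*,S_*$ are evaluated at $\lambda_*$. Since $M$, $Q'$, $\eta$ and $S_*$ are nonzero, this system has a nondegenerate solution. In the real case it has a real one, by our choice of parity. Hence (5.2) has a unique nearby solution for all large $m$ in our subsequence. In the real case uniqueness forces this solution to be real. The corresponding parameter lies in $\mathcal U$.

The first two equations say that $x=(w,r(w))$ is fixed by $f^N$, where

$$N=lm+j_2+kn+j_1 .$$

Let $\mathcal K=\ker DG(x)$. The derivative $Df^N(x)$ annihilates $\mathcal K$. By the third equation, it maps the tangent line of $R$ into $\mathcal K$. These two lines are independent by Proposition 4.1(b). Thus

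$$\big(Df^N(x)\big)^2=0,$$

so both multipliers vanish and the orbit of $x$ is a sink.

As $m\to\infty$, the segment of length $j_2$ converges to the chosen segment in $E$. It therefore lies in $W$ and meets $O$. The rest of the cycle lies in $W$ by Proposition 4.1(d) and the choice of $\Delta_p$. This proves density.

Finally, let $O$ range over those members of a countable basis which meet $E$, and intersect the corresponding dense open sets. For the resulting residual set of parameters, the sinks accumulate at every point of $E$. No sink meets $\mathcal C$, since $g$ is expanding, so there must be infinitely many. ∎

## 6. Families with Steep Points.

Every smooth complex cubic can be written as $\Phi=x^3+y^3+z^3-3\varkappa xyz=0$ with $\varkappa^3\ne1$. The classical Desboves map

$$F_0=\big(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\big)$$

has no zero on this curve. It induces the **tangent process**, which has multiplier $\varrho=-2$ and fixes the nine flexes [BDM, §3]. The extensions of the tangent process are the maps $F_0+\Phi L$, where $L=(L_{ij})$ is a $3\times3$ matrix.

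> **LEMMA 6.1. A Steep Flex.** Some flex is steep unless $L_{11}=L_{22}=L_{33}$.

**Proof.** The flexes on the line $x=0$ are $p=(0,1,-\epsilon)$ with $\epsilon^3=1$, and $F_0(p)=-p$. For $L=0$ this line is invariant and transverse to the curve. The map on it is $Y\mapsto-Y^{-2}$, where $Y=y/z$, so $\gamma_p=-2$. In general $\gamma_p=-\Gamma_L(p)$, and therefore

$$\gamma_p=-2-\nabla\Phi(p)\cdot Lp,\qquad \nabla\Phi(p)=3(\varkappa\epsilon,\,1,\,\epsilon^2).$$

The average over the three values of $\epsilon$ is $-2+3(L_{33}-L_{22})$. For diagonal $L$, each of the three multipliers has this value.

Permuting coordinates cyclically gives three such averages, whose mean is $-2$. Unless all three equal $-2$, one of them has modulus greater than $2$, and so some flex has $|\gamma_p|>2$. ∎

**Proof of Theorem 1.1.** Take $\varkappa=0$, and let $V$ consist of the triples $(ax,by,cz)$. Condition (H2) holds with $P=x$. If $F_0=(F^1,F^2,F^3)$, then

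$$\nu_\lambda=3\big(ax(F^1)^2+by(F^2)^2+cz(F^3)^2\big).$$

At any point of the curve some $F^i$ is nonzero. The corresponding coordinate divides $F^i$, so it is nonzero too. This proves (H1).

The real Fermat curve is connected, $d=4$ is even, and each coordinate line contains a real flex. By Lemma 6.1 and its proof, $\mathcal N$ contains the complement of the line $a=b=c$ in both cases. Now apply Theorem 1.2. The basin of a sink is open and disjoint from the basin of the curve, which gives the statement about global attractors. ∎

> **COROLLARY 6.2. Other Families.**
> 1. For every smooth complex cubic, the maps with a sink form a dense open subset of the space of all degree four extensions of the tangent process. A residual subset has infinitely many sinks.
> 2. In every rich family, of any degree, $\mathcal N$ contains all $\lambda\in\Lambda$ for which the norm of $\nu_\lambda|_{\mathcal C}$ is sufficiently large.

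**Proof.** The first assertion follows from Lemma 6.1 and Theorem 1.2. For the second, choose $9(d-1)+1$ distinct cycles in $E$. A nonzero section $\nu$ has no zero on at least one of them. By compactness, there is an $\varepsilon>0$ such that every $\nu$ satisfies $|\nu|\ge\varepsilon\|\nu\|$ on one of these cycles. When $\|\nu_\lambda\|$ is large, that cycle is steep by (2.1). ∎

**Remark 6.3. The Fatou Set.** For an everywhere defined complex map, the iterated preimages of a point of $\mathcal C$ are dense in the Julia set [BD, Theorem 5.4]. Such a map is open. So if sinks accumulate at every point of $\mathcal C$, their basins accumulate at every point of the Julia set. Thus a residual set of complex Desboves maps has a dense Fatou set.

**Remark 6.4. The Role of (H1).** The maps $f_{-1,b,1}$ with $b\neq0$ have a steep fixed point, but only one sink [BDM, §6]. This subfamily satisfies (H2) and fails (H1). It preserves a pencil of lines, which supplies exactly the kind of invariant line field excluded in the proof of Lemma 3.2.

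## 7. A Smooth Real Cubic as Trapped Attractor.

**Proof of Theorem 1.3.** We extend a high iterate of the tangent process so that the transverse derivative is small along the entire real Fermat curve $E$.

*Theta functions.* Take a real flex as origin, and uniformize the curve by $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with $\operatorname{Re}\tau=1/2$ and $\operatorname{Im}\tau>0$, so that $\mathbb R$ covers $E$. The uniformization is a real linear transform of $(1,\wp,\wp')$. Multiply this triple by the cube of

$$\sin(\pi t)\prod_{j\ge1}\big(1-e^{2\pi i(j\tau+t)}\big)\big(1-e^{2\pi i(j\tau-t)}\big).$$

We obtain an entire lift $\vartheta:\mathbb C\to\mathbb C^3\smallsetminus\{0\}$ which is real on $\mathbb R$. Composing forms of degree $n\geq1$ with $\vartheta$ gives entire functions satisfying

$$\Theta(t+1)=(-1)^n\Theta(t),\qquad\Theta(t+\tau)=(-1)^ne^{-3n\pi i(\tau+2t)}\Theta(t).\tag{7.1}$$

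Every entire solution of (7.1) arises in this way, since both spaces have dimension $3n$.

The lifts $F_0(\vartheta(t))$ and $\vartheta(-2t)$ both satisfy (7.1) with $n=4$, so their ratio is a real constant. Rescale $\vartheta$ to make it $1$. Put $F=F_0^{\circ k}$, $N=(-2)^k$ and $d=N^2$. Then $F(\vartheta(t))=\vartheta(Nt)$.

Let $\chi$ be the composition of $xyz$ with $\vartheta$. The function $\Phi/xyz$ is a first integral of $F_0$ [BDM, §3]. Hence, for the family $F+\Phi\lambda$,

$$\Gamma_\lambda(\vartheta(t))=\frac{\chi(Nt)}{\chi(t)}+\nabla\Phi(\vartheta(Nt))\cdot\lambda(\vartheta(t)).\tag{7.2}$$

*Cancelling the transverse derivative.* Choose a strip $|\operatorname{Im}t|\le\delta$ on which

$$v=\frac{\nabla\Phi(\vartheta)}{\nabla\Phi(\vartheta)\cdot\nabla\Phi(\vartheta)}$$

is holomorphic, and on which $|\chi(t)|$ is comparable with $\operatorname{dist}(t,\tfrac13\mathbb Z)$. This is possible because $\chi$ has simple zeros precisely at the points of order dividing three. Define

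$$h(t)=-v(Nt)\,\chi(Nt)/\chi(t).$$

This vector function is holomorphic and $O(|N|)$ on the strip $|\operatorname{Im}t|\le\delta/|N|$, and satisfies $h(t+1)=-h(t)$. Hence

$$h(t)=\sum_{j\in\mathbb Z+1/2}h_je^{2\pi ijt},\qquad |h_j|=O\big(|N|\,e^{-2\pi\delta|j|/|N|}\big).$$

Let $n=d-3$, which is odd. For $j\in\mathbb Z+\frac12$ with $|j|\le n$, the series

$$\Theta_j(t)=\sum_{l\in\mathbb Z}(-1)^l\exp\big(\pi i\tau(3nl^2+2jl)+2\pi i(j+3nl)t\big)$$

satisfies (7.1). On $\mathbb R$ it differs from $e^{2\pi ijt}$ by $O(e^{-\pi n\operatorname{Im}\tau})$.

Thus $\sum_{|j|\le n}h_j\Theta_j=\lambda\circ\vartheta$ for some triple $\lambda$ of forms of degree $d-3$. Since $n=N^2-3$, the difference $\lambda\circ\vartheta-h$ tends to zero uniformly on $\mathbb R$ as $k\to\infty$. Replacing the coefficients of $\lambda$ by their real parts preserves this estimate. By (7.2),

$$\Gamma_\lambda(\vartheta(t))=\nabla\Phi(\vartheta(Nt))\cdot\big(\lambda(\vartheta(t))-h(t)\big).$$

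So for large $k$ we have $|\Gamma_\lambda\circ\vartheta|<1/2$ on $\mathbb R$.

This inequality is an open condition on $\lambda$. For a point off the curve, being a common zero of $F+\Phi\lambda$ imposes three linear conditions on $\lambda$, while the point varies in only two dimensions. We can therefore also arrange that the map is everywhere defined on $\mathbb P^2(\mathbb C)$.

*Trapping.* Choose a positive continuous function $\|\cdot\|$ on $\mathbb R^3\smallsetminus\{0\}$, with $\|cx\|=|c|\,\|x\|$, which equals $1$ on $\vartheta(\mathbb R)$. The function $D=|\Phi|/\|\cdot\|^3$ on $\mathbb P^2(\mathbb R)$ vanishes exactly on $E$, and

$$D(f_\lambda x)=D(x)\,|\Gamma_\lambda(x)|\,\|x\|^3/\|F_\lambda(x)\|^3 .$$

The factor multiplying $D(x)$ is less than $1/2$ on $E$, and hence near $E$. For small $\varepsilon$, the set $\{D\le\varepsilon\}$ therefore maps into itself, and its forward images intersect exactly in $E$. The expanding map on $E$ has a dense orbit. ∎

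## 8. Open Problems.

- Does some complex map have an invariant cubic as global attractor? In the Desboves family, any such parameter must lie in the closed nowhere dense set of maps without sinks.
- Does the set of Desboves maps without sinks have positive measure? This would reconcile Theorem 1.1 with the experiments.
- Are sinks dense among complex maps with no steep periodic point on the curve? If an iterate is uniformly less expanding across the curve than along it, an invariant cone field excludes sinks from a neighborhood of the curve. A proof would then have to use the dynamics far from the curve.
- Are sinks dense in the one-parameter "two-thirds" family of [BDM, §4]? Our construction needs two parameters.

## References

[BD] A. Bonifant and M. Dabija, Self-maps of $\mathbb P^2$ with invariant elliptic curves, *Contemp. Math.* **311** (2002), 1–25.

[BDM] A. Bonifant, M. Dabija and J. Milnor, Elliptic curves as attractors in $\mathbb P^2$. Part 1: Dynamics, *Experiment. Math.* **16** (2007), 385–420. Section numbers refer to arXiv:math/0601015.

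[BDP] C. Bonatti, L. J. Díaz and E. R. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, *Ann. of Math.* **158** (2003), 355–418.

[Be] P. Berger, Emergence and non-typicality of the finiteness of the attractors in many topologies, arXiv:1609.08803.

[BT] F. Bianchi and J. Taflin, Bifurcations in the elementary Desboves family, *Proc. Amer. Math. Soc.* **145** (2017); arXiv:1607.01603.

[Bu] G. Buzzard, Infinitely many periodic attractors for holomorphic maps of 2 variables, *Ann. of Math.* **145** (1997), 389–417.

[G] E. Gavosto, Attracting basins in $\mathbb P^2$, *J. Geom. Anal.* **8** (1998), 433–440.

[GS] N. Gavrilov and L. Shilnikov, On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve, I, *Math. USSR Sbornik* **17** (1972), 467–485.

[M] R. Mañé, An ergodic closing lemma, *Ann. of Math.* **116** (1982), 503–540.

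[N] S. Newhouse, Diffeomorphisms with infinitely many sinks, *Topology* **13** (1974), 9–18.

[P] J. Palis, A differentiable invariant of topological conjugacies and moduli of stability, *Astérisque* **51** (1978), 335–346.

[T] J. Taflin, Invariant elliptic curves as attractors in the projective plane, *J. Geom. Anal.* **20** (2010); arXiv:0811.4532.

[V] A. Van de Ven, A property of algebraic varieties in complex projective spaces, *Colloque de géométrie différentielle globale* (Bruxelles, 1958), 151–152.
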